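\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

\begin{document}
\title{Higher open books by clearing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo dos Santos and Tib\u ar proved that, for a real analytic germ
$\psi:(\bR^m,0)\to(\bR^p,0)$ with an isolated critical point, the map
$\psi/\|\psi\|$ gives an open book on small spheres as soon as it is a
submersion on them. We give a short proof which uses no stratification,
fibration theorem, gluing or partition of unity. One explicit family of
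vector fields produces both the fibration and the product neighbourhood
of the binding, and the resulting trivializations are real analytic.
\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $M$ be a closed manifold and let $p\ge 2$. A submanifold $K\subset M$,
closed, of codimension $p$ and possibly empty, and a map
$\theta:M\m K\to S^{p-1}$ form a \textit{higher open book structure} with
\textit{binding} $K$ when the following two conditions hold:
\begin{enumerate}
\item[(a)] $\theta$ is a smooth locally trivial fibration;
\item[(b)] there is a diffeomorphism $\Phi$ of $B^p\times K$ onto a
neighbourhood of $K$ such that $\Phi(0,x)=x$ and
$\theta(\Phi(a,x))=a/\|a\|$ for $a\ne0$.
\end{enumerate}
Here $B^p$ is the unit ball of $\bR^p$. For $p=2$ these are the classical
open books \cite{Wi}; the terminology for arbitrary $p$ comes from \cite{AT1}.

Such structures arise from singularities. Let
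$\psi=(P_1,\dots,P_p):(\bR^m,0)\to(\bR^p,0)$ be a real analytic germ, with
critical set $\Sing\psi$ and zero set $V$. On the sphere $S^{m-1}_\e$ of
radius $\e$ about the origin, consider the link $K_\e:=V\cap S^{m-1}_\e$
and the map
\begin{equation}\label{eq:theta}
\theta_\e:=\frac{\psi}{\|\psi\|}:S^{m-1}_\e\m K_\e\to S^{p-1}.
\end{equation}
Two results of Milnor form the background.

\smallskip\noindent
\textbf{Fact 1.} If $\psi$ is a holomorphic function, then $\theta_\e$ is a
locally trivial fibration for small $\e$ \cite[\S4]{Mi}.

\noindent
\textbf{Fact 2.} If $\Sing\psi\subset\{0\}$, then the complement of the link
still fibres over $S^{p-1}$, but $\theta_\e$ may have critical points, in
which case it cannot serve as the projection \cite[\S11]{Mi}.

\smallskip
One is led to ask when \eqref{eq:theta} gives an open book. After several
sufficient conditions had been found for $p=2$, see \cite{Ja,RSV,RS},
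Ara\'ujo dos Santos and Tib\u ar obtained the complete answer. We state it
one radius at a time, which implies their formulation for all small radii.

\begin{theorem}[{\cite[Theorem 1.1]{AT1}}]\label{t:main}
Suppose that $m>p\ge2$ and that the real analytic germ
$\psi:(\bR^m,0)\to(\bR^p,0)$ satisfies $\Sing\psi\subset\{0\}$. Then there is
$\e_0>0$ such that, for each $0<\e\le\e_0$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $(K_\e,\theta_\e)$ is a higher open book structure on $S^{m-1}_\e$;
\item[\rm(ii)] $\theta_\e$ is a submersion.
\end{enumerate}
\end{theorem}

The difficulty is that $\theta_\e$ is not proper when $K_\e\neq\emptyset$.
In \cite{AT1} it is overcome by blowing up $V$, choosing a Whitney
stratification and applying Thom's isotopy theorem. The simplest proofs
that we know of treat a thin tube around the link separately from its
exterior, and then join two fibrations or two vector fields; see
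\cite[Theorem 2.1]{DACE} and Remark \ref{r:compare}.

We show that no such division is needed. Over a hemisphere, $\theta_\e$ is
a quotient $g/h$ defined on $\{h>0\}$. We lift the constant vector fields
through $g/h$ to fields which are \textit{divisible by $h$}. These vanish
on $\{h=0\}$, so their trajectories cannot escape from $\{h>0\}$, and (a)
follows. The same argument with the denominator $\delta^2-\|\psi\|^2$
gives (b).

Section \ref{prep} contains this argument, as Lemma \ref{l:quot}, and
recalls why $V$ is transversal to small spheres. Section \ref{proof}
deduces the theorem, with real analytic trivializations in both (a) and (b).

\section{Preparations}\label{prep}

\subsection{Trivializing a quotient.}
Let $M\subset\bR^m$ be a compact submanifold without boundary. For a smooth
map $G:M\to\bR^{k+1}$ and a point $x\in M$, consider the condition
\begin{equation}\label{eq:star}
dG_x(T_xM)+\bR\,G(x)=\bR^{k+1}.
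\end{equation}

\begin{lemma}\label{l:quot}
Suppose that $G=(g,h):M\to\bR^k\times\bR$ satisfies \eqref{eq:star} at every
point of $\{h\ge0\}$. Put
\[
U:=\{h>0\},\qquad q:=g/h:U\to\bR^k,\qquad F:=q^{-1}(0).
\]
Then there is a diffeomorphism $\Phi:\bR^k\times F\to U$ with
$\Phi(0,x)=x$ and $q(\Phi(a,x))=a$. It is real analytic if $M$ and $G$ are.
\end{lemma}

\begin{proof}
Condition \eqref{eq:star} says that the linear map
\[
L_x:T_xM\times\bR\to\bR^{k+1},\qquad L_x(v,\lambda):=dG_x(v)-\lambda G(x),
\]
is onto. It therefore holds on an open set $W\supset\{h\ge0\}$. For
$a\in\bR^k$ and $x\in W$, solve $L_x(v,\lambda)=(a,0)$ by the usual formula
\[
(v_a(x),\lambda_a(x)):=L_x^*(L_xL_x^*)^{-1}(a,0),
\]
where $L_x^*$ is the Euclidean adjoint. This solution is smooth in $(a,x)$,
and it satisfies $dg(v_a)=a+\lambda_ag$ and $dh(v_a)=\lambda_ah$. Hence, on $U$,
\begin{equation}\label{eq:lift}
dq(hv_a)=dg(v_a)-\frac gh\,dh(v_a)=a.
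\end{equation}
In particular $q$ is a submersion and $F$ is a submanifold.

The vector field $hv_a$ is smooth on $W$ and vanishes on $\{h=0\}$. By
uniqueness of trajectories, one which starts in $U$ stays in $U$. It then
lies in the compact subset $\{h\ge0\}$ of $W$, so it is defined for all
times. Thus $hv_a$ has a flow $\varphi_a^t:U\to U$, $t\in\bR$, and
\eqref{eq:lift} gives $q\circ\varphi_a^t=q+ta$. Consequently
\[
\Phi(a,x):=\varphi^1_a(x)\qquad\text{and}\qquad
y\mapsto\bigl(q(y),\varphi^{-1}_{q(y)}(y)\bigr)
\]
are mutually inverse maps between $\bR^k\times F$ and $U$, with
$q(\Phi(a,x))=a$. We have $\Phi(0,x)=x$ because $v_0=0$. Both maps are
smooth, and analytic if the data are, by the theorem on the dependence of
solutions of differential equations on initial values and parameters.
\end{proof}

\subsection{The link.}
The following fact is classical, compare \cite[Corollary 2.9]{Mi}, and the
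earlier proofs start from it too. We include the standard argument, which
uses the Curve Selection Lemma (\cite{Lo}, see also \cite[\S3]{Mi}):
\textit{if $0$ lies in the closure of a semi-analytic set $C\subset\bR^m$,
there is an analytic arc $\gamma:[0,1)\to\bR^m$ with $\gamma(0)=0$ and
$\gamma(t)\in C$ for $t>0$.}

\begin{lemma}\label{l:link}
If $V\cap\Sing\psi\subset\{0\}$, there is $\e_0>0$ such that $0$ is a
regular value of the restriction of $\psi$ to $S^{m-1}_\e$ for all
$0<\e\le\e_0$.
\end{lemma}

\begin{proof}
Let $C$ be the semi-analytic set of those $x\in V\m\{0\}$ for which the
vectors $x,\nabla P_1(x),\dots,\nabla P_p(x)$ are linearly dependent. We must
show that $0\notin\overline C$. Otherwise, take an arc $\gamma$ as above.
For small $t>0$ the gradients $\nabla P_i(\gamma(t))$ are independent, so
$\gamma(t)$ is a linear combination of them. They are orthogonal to
$\gamma'(t)$, since $\psi\circ\gamma=0$. Hence $\|\gamma\|^2$ has zero
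derivative, and $\gamma(t)=0$ for small $t$. This contradicts
$\gamma(t)\in C$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{proof}

Take $\e_0$ from Lemma \ref{l:link} and fix $0<\e\le\e_0$. Write
$M:=S^{m-1}_\e$, $f:=\psi_{|M}$, $K:=K_\e$ and $\theta:=\theta_\e$. A smooth
locally trivial fibration is a submersion, so (i) implies (ii). We assume
(ii) and check conditions (a) and (b).

\smallskip\noindent
\textit{Step 1. The fibration.}
The map $f$ satisfies \eqref{eq:star} on all of $M$. Indeed, at $x\in K$ the
differential $df_x$ is onto by Lemma \ref{l:link}. At $x\notin K$, the
differential of the radial projection $\bR^p\m\{0\}\to S^{p-1}$ at $f(x)$ is
onto with kernel $\bR f(x)$, so \eqref{eq:star} means exactly that
$d\theta_x$ is onto.

Let $H\subset S^{p-1}$ be an open hemisphere. Choose orthonormal coordinates
on $\bR^p$ in which $H=\{y_p>0\}$, and write
$f=(g,h):M\to\bR^{p-1}\times\bR$. Then $\theta^{-1}(H)=\{h>0\}$, and the
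analytic diffeomorphism
\[
H\to\bR^{p-1},\qquad y\mapsto(y_1/y_p,\dots,y_{p-1}/y_p),
\]
turns $\theta$ into $g/h$. By Lemma \ref{l:quot}, $\theta$ is trivial over
$H$. This proves (a). The fibration is onto, since $S^{p-1}$ is connected
and $M\m K\ne\emptyset$.

\smallskip\noindent
\textit{Step 2. The neighbourhood of the binding.}
The critical set of $f$ is compact and disjoint from $K$, so there is
$\delta>0$ such that $df_x$ is onto whenever $\|f(x)\|\le\delta$. This time
take
\[
G:=(f,h),\qquad h:=\delta^2-\|f\|^2 .
\]
Where $h(x)\ge0$, the image of $dG_x$ is the hyperplane
\[
\{(b,s)\in\bR^p\times\bR \mid s+2\langle f(x),b\rangle=0\}.
\]
It does not contain $G(x)$, because $h+2\|f\|^2=\delta^2+\|f\|^2>0$. So
\eqref{eq:star} holds on $\{h\ge0\}$, and Lemma \ref{l:quot} gives an analytic
diffeomorphism $\Phi:\bR^p\times K\to\{\|f\|<\delta\}$ such that
$\Phi(0,x)=x$ and $f(\Phi(a,x))$ is a positive multiple of $a$. Its
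restriction to $B^p\times K$ satisfies (b), and the theorem is proved. \fin

\begin{example}
Let $\psi(x)=(x_1,\dots,x_p)$ on the unit sphere, and take $h=x_p$ in Step 1.
Then $L_xL_x^*$ is the identity. Regarding $a\in\bR^{p-1}$ as a vector of
$\bR^m$, one finds
\[
hv_a=x_p\bigl(a-\langle a,x\rangle x\bigr),\qquad
\varphi^t_a(x)=\frac{x+tx_pa}{\|x+tx_pa\|}.
\]
So the pages are moved by a shear, which fixes every point of the equator
$\{x_p=0\}$ and in particular of the binding. Lemma \ref{l:quot} provides
such a shear for any map satisfying \eqref{eq:star}.
\end{example}

\begin{remark}
The hypothesis on $\Sing\psi$ entered only through Lemma \ref{l:link}. The
proof is therefore unchanged under the weaker assumption
$V\cap\Sing\psi\subset\{0\}$, which is the setting of the journal version
\cite{AT2}.
\end{remark}

\begin{remark}\label{r:compare}
Let us compare with the closest earlier arguments. The criterion has been
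extended to singular links, which we do not consider here, in
\cite[\S5]{AT1}, \cite[Theorem 5.3]{CSS}, \cite[Theorem 1.3]{ACT},
\cite[Theorem 2.1]{DACE} and recently \cite[Theorem 5.4]{FRM}. The shortest
proof known to us for arbitrary $p$ is that of \cite{DACE}, which follows
\cite{AT2,ACT}. It applies Ehresmann's theorem to the punctured tube
$\{0<\|f\|\le\delta\}$ and composes with the radial projection, applies
Ehresmann's theorem for manifolds with boundary to $\{\|f\|\ge\delta\}$, and
glues the two fibrations smoothly along their common boundary. These steps
remain when the link is smooth.

For $p=2$ the underlying fact about smooth maps is familiar in contact
topology, and Giroux records it without proof in \cite{Gi}. A quick way to
obtain (a) in that case, found for instance in \cite{Bor}, is to lift the
unit vector field of the circle to a field which preserves $\|f\|$ near the
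link. To build such a field one patches a lift near the link with a lift away
from it, and (b) requires a separate argument.

In the proof above, the single condition \eqref{eq:star} covers the points on
the link and off it, so there is nothing to glue or to patch. This is also
why the trivializations are analytic, a property which cut-off functions do
not preserve. Neither form of Ehresmann's theorem is quoted, nor is the
tubular neighbourhood theorem: the proof of Lemma \ref{l:quot} replaces all
of them.

The ingredients of that lemma are not new. Trivializing a submersion by the
flows of complete lifts is the method of Ehresmann \cite{Eh} and of Milnor
\cite[\S4]{Mi}. The levels of $g/h$ in Step 1 are halves of the members of
the pencil used in \cite{Se,RS,AT1}. That a factor vanishing on the boundary
makes a vector field complete is a standard observation, applied for example
to Liouville fields in \cite{Gi}. What we have not found in the literature is
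their combination in Lemma \ref{l:quot}, and the derivation of both (a) and
(b) from it.
\end{remark}

\end{document}
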